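\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of uniform decoupling for polynomials]
{A short proof of uniform $l^2$-decoupling in $\mathbb R^2$ for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's uniform $l^2$-decoupling inequality for
polynomial and polynomial-like phases, with respect to an arbitrary
sub-admissible partition. The proof is a single induction, and it uses the
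Bourgain--Demeter theorem for the parabola at one fixed scale.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The $l^2$-decoupling theorem of Bourgain and Demeter \cite{BD} applies to plane
curves whose curvature does not vanish. Biswas, Gilula, Li, Schwend and Xi
\cite{BGLSX} allowed the curvature to vanish to finite order, and Demeter
\cite[Section 12.6]{Demeter} treated a single analytic curve with a partition
adapted to its curvature. Yang \cite{Yang} then obtained an inequality whose
constant is uniform over all polynomials of a given degree, and over a larger
class of ``polynomial-like'' functions.

Other routes to uniform decoupling have been found since. De Dios Pont
\cite{dDP} decomposes polynomial curves into perturbations of monomial curves.
Li and Yang \cite{LY} turn the separation into degenerate and nondegenerate
parts into a general principle. Roy \cite{Roy} adapts the high/low method of
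\cite{GMW} to all convex curves, with a partition constructed during the proof,
and recovers a uniform estimate for polynomials as a special case.

The purpose of this paper is to deduce both main theorems of \cite{Yang}
directly from decoupling for the parabola. The proof in \cite{Yang} starts from
the same result. It runs one induction for curves of nonvanishing curvature and
a second one near the zeros of the curvature. It also uses Markov's inequality,
a sublevel set estimate, a pigeonholing of the lengths of the intervals, and a
tiling by shifted grids. We will need one induction and none of these four
tools, and we will not assume decoupling for any curve but the parabola.

\subsection{Motivation}
Fix a large constant $K$. The proof rests on two observations.

First, suppose that $\phi''$ is constant on an interval $J$ up to a factor
$1+O(K^{-2})$. Then the graph of $\phi$ over $J$ is close enough to a parabola
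for $J$ to be decoupled into $K$ equal parts, whatever the size of $\phi''$. The
parts inherit the hypothesis, so the step can be repeated until they are flat.
Few such intervals are needed to begin with. For $\phi(s)=s^3$ at scale $\delta$,
it is enough to cut $[0,1]$ at the points $\delta(1+K^{-2})^j$, $j\geq0$. This
makes $O(K^2\log \delta^{-1})$ pieces, the first of which is already flat.

Second, there is no need to align these cuts with the partition that we are
given. At each step, fewer than $K$ of its intervals are cut, and the triangle
inequality disposes of them. The cost $K^{1/2}$ is \emph{added} to the decoupling
constant, so it is not compounded by the induction.

Several ingredients are borrowed. Approximating by a model surface one scale at a
time is the iteration of Pramanik and Seeger \cite{PS}; see also \cite{GS} and
\cite[Section 7]{BD}. Iterating with a large fixed $K$ is familiar from
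\cite{BG}. A preliminary division into logarithmically many pieces, on each of
which the curvature has a fixed order of magnitude, is used in \cite{BGLSX}. In
\cite[Section 6]{Yang}, the intervals that cross the boundary of a sublevel set
are removed by the triangle inequality. The saving here comes from making the
preliminary division fine enough for the parabola to apply at every later scale,
and from removing the crossing intervals at every cut.

\subsection{Admissible partitions}
A partition of a compact interval will mean a finite cover by closed subintervals
of positive length with disjoint interiors. We recall the following notion from
\cite{Yang}.

\begin{defn}[Sub-admissible partition]
Let $\phi\in C^2([0,1])$ and $\delta>0$. An interval $J\sub[0,1]$ has property
$P(\delta)$ if
$$
|\phi(s)-\phi(c)-\phi'(c)(s-c)|\leq 2\delta\quad\text{for all }s,c\in J.
$$
A partition $\cP$ of $[0,1]$ is sub-admissible for $\phi$ at scale $\delta$ if no
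union of two adjacent members of $\cP$ has property $P(\delta)$.
\end{defn}

The admissible partitions of \cite{Yang} are the sub-admissible ones whose
members all have property $P(\delta)$, so they are covered by everything below.

\subsection{The main theorem}
For $J\sub[0,1]$, write
$$
\cN^\phi_{J,\delta}=\{(s,t):s\in J,\ |t-\phi(s)|\leq\delta\}.
$$
As in \cite[Definition 1.3]{Yang}, we work with functions $f\in L^p(\R^2)$ such
that $\hat f\in L^1(\R^2)$, and define $f_I$ by
$\widehat{f_I}(s,t)=1_I(s)\hat f(s,t)$. For $1<p<\infty$, the $L^p$ boundedness of
the Hilbert transform shows that $f_I$ is again such a function. Throughout, we
put
$$
R=\max\{1,\ \delta^{-1}\norm{\phi''}_\infty\}.
$$

\begin{thm}[{\cite[Theorem 1.4]{Yang}}]\label{poly}
Let $2\leq p\leq6$, $\eps>0$ and $d\geq1$. Let $\phi$ be a real polynomial of
degree at most $d$, let $\delta>0$, and let $\cP$ be sub-admissible for $\phi$ at
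scale $\delta$. If $f\in L^p(\R^2)$ is Fourier supported in
$\cN^\phi_{[0,1],\delta}$, then
\begin{equation}\label{main}
\norm f_p\leq CR^\eps\Big(\sum_{I\in\cP}\norm{f_I}_p^2\Big)^{\frac12},
\end{equation}
where $C=C_{p,\eps}\,d^{1/2}$.
\end{thm}

{\it Remark.} In \cite{Yang}, the quantity $\delta^{-1}\norm{\phi''}_\infty$ stands
in place of $R$. The two are equal whenever $\cP$ has more than one member, by
Lemma \ref{flat} below. If $\cP=\{[0,1]\}$, the best constant is exactly $1$, so
the maximum with $1$ has to be understood there too (consider a linear $\phi$).
For $\delta\leq1$ and bounded $\norm{\phi''}_\infty$, in particular for bounded
coefficients, \eqref{main} gives the uniform bound $O(\delta^{-\eps})$.

\subsection{Polynomial-like functions}
The second main theorem of \cite{Yang} concerns the following class.

\begin{defn}[{\cite[Definition 1.5]{Yang}}]\label{polylike}
Given $d\geq1$ and $C_d>1$, a function $\phi\in C^3([0,1])$ belongs to
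$\mathcal D_d(C_d)$ if, whenever $0<\sigma<C_d^{-d}$ and $J\sub[0,1]$ is an
interval, the set
$$
\Big\{s\in J:|\phi''(s)|<\sigma\big(\sup_J|\phi''|+|J|\sup_J|\phi'''|\big)\Big\}
$$
consists of at most $C_d$ relatively open intervals and has measure at most
$C_d\sigma^{1/d}|J|$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.6]{Yang}}]\label{uniform}
Theorem \ref{poly} remains true for all $\phi\in\mathcal D_d(C_d)$, with a constant
$C$ depending only on $p,\eps,d$ and $C_d$.
\end{thm}

Both theorems are consequences of one estimate, valid for every $C^3$ phase. Put
$$
V(J)=\int_J\frac{|\phi'''(s)|}{\delta+|\phi''(s)|}\,ds,\qquad V=V([0,1]).
$$
Thus $V$ is the total variation of $\log(\delta+|\phi''|)$.

\begin{thm}\label{general}
Let $2\leq p\leq6$, $\eps>0$, $\delta>0$ and $\phi\in C^3([0,1])$. If $\cP$ is
sub-admissible for $\phi$ at scale $\delta$ and $f\in L^p(\R^2)$ is Fourier
supported in $\cN^\phi_{[0,1],\delta}$, then
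$$
\norm f_p\leq C_{p,\eps}(1+V)^{\frac12}R^{\eps/2}
\Big(\sum_{I\in\cP}\norm{f_I}_p^2\Big)^{\frac12}.
$$
\end{thm}

\begin{lem}\label{variation}
If $\phi$ is a polynomial of degree at most $d$, then $V\leq 2d\log(1+R)$. If
$\phi\in\mathcal D_d(C_d)$, then $V\leq C_d^d+2C_d\log(1+R)$.
\end{lem}

Since $R\geq1$, we have $1+\log(1+R)\leq C_\eps R^\eps$. Hence Theorem
\ref{general} and Lemma \ref{variation} give Theorems \ref{poly} and
\ref{uniform}.

\medskip
{\it Outline of the paper.} Section \ref{secmain} reduces Theorem \ref{general} to
Proposition \ref{key} and proves Lemma \ref{variation}. Section \ref{secpart}
contains two elementary facts about partitions, and Section \ref{secparabola} the
comparison with a parabola. They are combined in Section \ref{seckey} to prove
Proposition \ref{key}.

\medskip
{\it Notation.} We write $\norm\cdot_p$ for the norm of $L^p(\R^2)$, and
$\norm\cdot_\infty$ for the supremum over $[0,1]$. Constants depend only on their
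subscripts, and $C_{p,\eps}$ may change from one statement to the next. By the
\emph{trivial bound} we mean the inequality
$\norm{\sum_{k=1}^m g_k}_p\leq m^{1/2}(\sum_{k=1}^m\norm{g_k}_p^2)^{1/2}$.

\section{Proof of main theorem}\label{secmain}
From now on $p,\eps,\delta,\phi,\cP$ and $f$ are fixed as in Theorem
\ref{general}. For a closed interval $J\sub[0,1]$, let
$$
\rho(J)=\delta^{-1}|J|^2\max_J|\phi''|,\qquad \cP(J)=\{I\in\cP:I\sub J\}.
$$
The endpoints of $J$ need not be endpoints of members of $\cP$. Define
$$
F(J)=\sum_{I\in\cP(J)}f_I,\qquad
S(J)=\Big(\sum_{I\in\cP(J)}\norm{f_I}_p^2\Big)^{\frac12},
$$
and let $D(J)$ be the least nonnegative number with $\norm{F(J)}_p\leq D(J)S(J)$.
It is finite by the trivial bound. As $F([0,1])=f$, our task is to estimate
$D([0,1])$. The key estimate is the following.

\begin{prop}\label{key}
There is an integer $K\geq2$, depending only on $p$ and $\eps$, with the following
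property. If $n\geq1$ is an integer, $V(J)\leq (4K^2)^{-1}$ and
$\rho(J)\leq4K^{2n}$, then
$$
D(J)\leq K^{\frac12+n\eps}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{general}]
Let $m=\lfloor4K^2V\rfloor+1\leq4K^2(1+V)$. Since $x\mapsto V([0,x])$ is
continuous, we can partition $[0,1]$ into intervals $J_1,\dots,J_m$ with
$V(J_k)=V/m\leq(4K^2)^{-1}$. Let $n$ be the least positive integer with
$R\leq K^{2n}$. Then $\rho(J_k)\leq K^{2n}$ and $K^{n-1}\leq R^{1/2}$, so
Proposition \ref{key} gives $D(J_k)\leq K^{1/2+\eps}R^{\eps/2}$. By the elementary
inequality \eqref{trivialsplit} below,
$$
D([0,1])\leq m^{\frac12}\big(K^{\frac12+\eps}R^{\eps/2}+1\big)
\leq4K^{\frac32+\eps}(1+V)^{\frac12}R^{\eps/2}.\qedhere
$$
\end{proof}

\subsection{Proof of Lemma \ref{variation}}
We may assume $\phi'''\not\equiv0$, since otherwise $V=0$. On an interval where
neither $\phi''$ nor $\phi'''$ vanishes, $|\phi''|$ is strictly monotone. The
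substitution $\lambda=|\phi''(s)|$ then turns the integrand of $V$ into
$d\lambda/(\delta+\lambda)$. Note that
\begin{equation}\label{log}
\int_0^{\norm{\phi''}_\infty}\frac{d\lambda}{\delta+\lambda}\leq\log(1+R).
\end{equation}

If $\phi$ is a polynomial of degree at most $d$, the zeros of $\phi''\phi'''$ cut
$(0,1)$ into at most $2d$ such intervals. This proves the first assertion.

If $\phi\in\mathcal D_d(C_d)$, let
$\lambda_0=C_d^{-d}(\norm{\phi''}_\infty+\norm{\phi'''}_\infty)$. Where
$|\phi''|\geq\lambda_0$, the integrand of $V$ is at most $C_d^d$. The simple zeros
of $\phi''$ are isolated, so it remains to integrate over the open set
$$
U=\{s\in(0,1):0<|\phi''(s)|<\lambda_0,\ \phi'''(s)\neq0\}.
$$
Let $0<\lambda<\lambda_0$. By Definition \ref{polylike} with $J=[0,1]$, the set
$\{|\phi''|<\lambda\}$ consists of at most $C_d$ intervals. Every $s\in U$ with
$|\phi''(s)|=\lambda$ is an endpoint of one of them, so there are at most $2C_d$
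such $s$. Substituting on each component of $U$ and summing, we see that the
integral over $U$ is at most $2C_d$ times the integral in \eqref{log}. \qed

\section{More on admissible partitions}\label{secpart}
The first lemma is the only place where sub-admissibility is used.

\begin{lem}\label{flat}
If $\rho(J)\leq4$, then $\cP(J)$ has at most one member, and so $D(J)\leq1$.
\end{lem}

\begin{proof}
By Taylor's theorem, every subinterval of $J$ has property $P(\delta)$. If $J$
contained two members of $\cP$, it would contain two adjacent ones, and their
union would contradict sub-admissibility.
\end{proof}

The second lemma lets us subdivide an interval without regard to $\cP$.

\begin{lem}\label{split}
Let $J_1,\dots,J_m$ be a partition of $J$, and let $A\geq0$. Suppose that
\begin{equation}\label{step}
\norm g_p\leq A\Big(\sum_{k=1}^m\norm{g_{J_k}}_p^2\Big)^{\frac12}
\end{equation}
for all $g\in L^p(\R^2)$ Fourier supported in $\cN^\phi_{J,\delta}$. Then
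$$
D(J)\leq A\max_kD(J_k)+m^{\frac12}.
$$
In particular, the trivial bound shows that we always have
\begin{equation}\label{trivialsplit}
D(J)\leq m^{\frac12}\big(\max_kD(J_k)+1\big).
\end{equation}
\end{lem}

\begin{proof}
Let $g=\sum_kF(J_k)$. Then $g$ is Fourier supported in $\cN^\phi_{J,\delta}$ and
$g_{J_k}=F(J_k)$. The families $\cP(J_k)$ are disjoint subsets of $\cP(J)$, so
$\sum_kS(J_k)^2\leq S(J)^2$. Hence \eqref{step} gives
$$
\norm g_p\leq A\max_kD(J_k)\,S(J).
$$
The difference $F(J)-g$ is the sum of $f_I$ over those $I\in\cP(J)$ that contain
one of the $m-1$ points of subdivision in their interior. There are at most $m-1$
such $I$, so $\norm{F(J)-g}_p\leq m^{1/2}S(J)$ by the trivial bound. Adding the
two estimates completes the proof.
\end{proof}

\section{Decoupling for curves with almost constant curvature}\label{secparabola}
We quote one decoupling theorem, the planar case of \cite[Theorem 1.1]{BD}; see
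also \cite{Demeter}.

\begin{thm}[Bourgain--Demeter]\label{BDthm}
Let $2\leq p\leq6$ and $\eta>0$. Let $K$ be a power of $2$, and write
$\Delta_k=[\frac{k-1}K,\frac kK]$. If $G\in L^p(\R^2)$ is Fourier supported in
$\{(u,v):0\leq u\leq1,\ |v-u^2|\leq K^{-2}\}$, then
$$
\norm G_p\leq C_{p,\eta}K^\eta
\Big(\sum_{k=1}^K\norm{G_{\Delta_k}}_p^2\Big)^{\frac12}.
$$
\end{thm}

We take $\eta=\eps/2$ and fix a power of two $K=K(p,\eps)$ so large that
\begin{equation}\label{choiceK}
\max\{1,\ C_{p,\eta}K^\eta\}\leq\tfrac12K^\eps.
\end{equation}

\begin{lem}\label{parabola}
Suppose $V(J)\leq(4K^2)^{-1}$ and $\rho(J)\geq4K^2$. Then \eqref{step} holds with
$A=\frac12K^\eps$ for the partition of $J$ into $K$ equal intervals
$J_1,\dots,J_K$, listed from left to right.
\end{lem}

\begin{proof}
Write $J=[a,a+\ell]$. Choose $c\in J$ at which $|\phi''|$ attains its maximum
$\lambda$ over $J$. The hypothesis on $\rho(J)$ says that
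$\delta\leq\lambda\ell^2/(4K^2)$, and in particular $\delta\leq\lambda$. Hence, for
$s\in J$,
\begin{equation}\label{osc}
|\phi''(s)-\phi''(c)|\leq\int_J|\phi'''|\leq(\delta+\lambda)V(J)
\leq\frac\lambda{2K^2}.
\end{equation}
Let $q$ be the second order Taylor polynomial of $\phi$ at $c$. Integrating
\eqref{osc} twice gives $|\phi-q|\leq\lambda\ell^2/(4K^2)$ on $J$. Therefore
\begin{equation}\label{inclusion}
|t-q(s)|\leq\frac{\lambda\ell^2}{2K^2}\quad\text{for all }
(s,t)\in\cN^\phi_{J,\delta}.
\end{equation}

Now expand $q(a+\ell u)=bu^2+\beta u+\gamma$, so that $|b|=\lambda\ell^2/2>0$, and
consider the invertible affine map
$$
T(u,v)=(a+\ell u,\ bv+\beta u+\gamma).
$$
If $(s,t)=T(u,v)$, then $t-q(s)=b(v-u^2)$. Given $g$ Fourier supported in
$\cN^\phi_{J,\delta}$, define $G$ by $\hat G=\hat g\circ T$. By \eqref{inclusion},
$G$ has the Fourier support required in Theorem \ref{BDthm}. Also
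$\widehat{G_{\Delta_k}}=\widehat{g_{J_k}}\circ T$. Composing a Fourier transform
with $T$ multiplies the $L^p$ norm of every function by the same factor
$|b\ell|^{1/p-1}$. Thus Theorem \ref{BDthm} for $G$, together with
\eqref{choiceK}, gives \eqref{step} for $g$.
\end{proof}

\section{Proof of the key estimate}\label{seckey}

\begin{proof}[Proof of Proposition \ref{key}]
Take $K$ as in \eqref{choiceK}, so that $K^\eps\geq2$. We induct on $n$. Partition
$J$ into $K$ equal intervals $J_k$, and observe that
$$
V(J_k)\leq V(J),\qquad \rho(J_k)\leq K^{-2}\rho(J).
$$

Suppose first that $\rho(J)\leq4K^2$, which is always so when $n=1$. Then
$D(J_k)\leq1$ by Lemma \ref{flat}, and \eqref{trivialsplit} gives
$D(J)\leq2K^{1/2}\leq K^{1/2+n\eps}$.

Otherwise $n\geq2$, and each $J_k$ satisfies the hypotheses with $n-1$ in place of
$n$. By Lemmas \ref{parabola} and \ref{split} and the induction hypothesis,
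$$
D(J)\leq\tfrac12K^\eps\cdot K^{\frac12+(n-1)\eps}+K^{\frac12}
\leq K^{\frac12+n\eps}.\qedhere
$$
\end{proof}

This completes the proofs of Theorems \ref{general}, \ref{poly} and \ref{uniform}.

\medskip
{\it Remark.} The measure bound in Definition \ref{polylike} was never used, and
the bound on the number of intervals was needed only for $J=[0,1]$. Theorem
\ref{uniform} therefore holds under this weaker assumption alone.

\end{document}
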